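\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U_0}
\newcommand{\HS}{\mathcal L_2}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbb I}

\begin{document}

\title[A short proof of LDP and MDP for SPDE on graph]{A short proof of the large and moderate deviation principles for stochastic partial differential equations on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
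\subjclass[2020]{60H15, 35R02, 60F10}
\keywords{SPDE on graph, large deviations, moderate deviations, frozen coefficients}

\begin{abstract}
Cui and Sheng proved large and moderate deviation principles for stochastic partial differential equations (SPDEs) on metric graphs, and a large deviation principle for the associated multiscale equations. We derive all three theorems from one elementary estimate. Freezing the coefficients along a skeleton path produces a Gaussian process, and Gronwall's inequality in $L^p(\Omega)$, with $p$ equal to the speed, compares the solution with that process. What remains is a statement about finitely many Gaussian variables. The proof uses no variational representation, change of measure, time discretization or Sobolev embedding. It also dispenses with the compactness assumption of the original theorems and with their extra conditions on the initial value and the drift.
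\end{abstract}

\maketitle

\section{Introduction}

SPDEs on graphs appear when a planar reaction-diffusion equation is averaged over a fast motion. Cerrai and Freidlin studied this limit for narrow domains \cite{CF17} and for fast incompressible flows \cite{CF19}. In both cases one starts from
\begin{equation}\label{eq:multi}
\partial_t u^\epsilon_\delta=L_\delta u^\epsilon_\delta+b(u^\epsilon_\delta)+\sqrt\epsilon\,g(u^\epsilon_\delta)\,\partial_t\W,\qquad u^\epsilon_\delta(0)=\mathfrak u,
\end{equation}
on a domain $D\subset\R^2$. As $\delta\to0$, one obtains an equation on a graph $\Gamma$,
\begin{equation}\label{eq:graph}
\partial_t\bar u^\epsilon=\bar L\bar u^\epsilon+b(\bar u^\epsilon)+\sqrt\epsilon\,g(\bar u^\epsilon)\,\partial_t\bar\W,\qquad \bar u^\epsilon(0)=\mathfrak u^\wedge .
\end{equation}
The operator $\bar L$ may degenerate at the vertices, and $\Gamma$ may be unbounded.

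Cui and Sheng \cite[Theorems 3.3--3.5]{CS25} established a large deviation principle (LDP) and a moderate deviation principle (MDP) for \eqref{eq:graph}, and an LDP for \eqref{eq:multi} as $\epsilon$ and $\delta$ vanish together. Narrow channels with additive noise are treated in \cite{CH24} and, at the moderate scale, in \cite{SZ26}; these two papers allow rougher noise than we do. The proofs in \cite{CS25} use the weak convergence method \cite{BD00,MSZ21}, whose conditions are verified separately for each theorem. They need a second weight and a compact embedding of weighted Sobolev spaces on $\Gamma$. The MDP also needs $L^q$ estimates for the skeleton equation.

The goal of this paper is a single direct proof of the three theorems. Fix a control $\phi$ with skeleton path $Z^\phi$, and substitute $Z^\phi$ for the solution inside the coefficients. This gives a Gaussian process. Let $\xi$ be its difference from $Z^\phi$. Up to events whose probability decays at any prescribed exponential rate, two facts hold.
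\begin{enumerate}
\item If $\xi$ is small, then the solution is close to $Z^\phi$. This is Gronwall's inequality in $L^p(\Omega)$, where $p$ is the speed.
\item If finitely many coordinates of the noise are close to those of $\phi$, then $\xi$ is small. The reason is that, apart from a deterministic term tending to zero, $\xi$ is built from Hilbert--Schmidt images of the noise minus $\phi$.
\end{enumerate}
The lower bound, the upper bound and the compactness of the level sets then follow from the Gaussian density on $\R^n$. The argument needs only pointwise convergence of the semigroups and coefficients. Hence the multiscale limit and the linearization behind the MDP require no further estimates.

Several ingredients are classical. Estimates of the type of Proposition~\ref{prop:key}, and the covering argument that turns them into an LDP, are due to Azencott \cite{Az80} and Priouret \cite{Pr82}. The closest predecessors of our proof are the Hilbert space versions of their method by Peszat \cite{Pe94} and Jegaraj \cite{Je10}. That route uses Girsanov's theorem, time discretization, exponential tail estimates, norm continuity of the semigroup for $t>0$, and a separate proof that the level sets are compact. Here the comparison with the frozen process replaces these steps. Taking moments of order equal to the speed is a device used, for instance, in \cite{XZ09}. We also use Zakai's moment inequality \cite{Za67} and the factorization method \cite{DKZ87}.

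For a fixed semigroup it is known that an LDP needs no compact embedding. Dadashi-Arani and Zangeneh \cite{DaZa09} showed this by the weak convergence method and Yosida approximation, and their result covers Theorem~\ref{thm:LDP-graph} once Lemma~\ref{lem:semigroup} is available. See \cite{TV26} for a recent general form of that method. It rests on the variational representation of \cite{BD00} and on the analysis of equations with random controls, neither of which is needed below.

Section~\ref{S:Pre} fixes the setting, section~\ref{S:MR} states the theorems, and section~\ref{S:Ex} revisits the two models. The proofs are in section~\ref{S:Pf}, except for one semigroup bound, which is in the appendix.

\section{Preliminaries}\label{S:Pre}

We work in the setting of \cite[section 2]{CS25} on a fixed interval $[0,T]$. The space of Hilbert--Schmidt operators is denoted by $\HS$.

\subsection{Graph, projection and function spaces}
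Let $D\subset\R^2$ be open and $\mathcal H:D\to\R$. Collapsing each connected component of each level set of $\mathcal H$ to a point gives a graph $\Gamma$, with finitely many edges $I_k$ and quotient map $\Pi:D\to\Gamma$. The point $(z,k)\in I_k$ represents a component $C_k(z)$ of $\{\mathcal H=z\}$. With $\ud l$ the length element, put
\[
\alpha_k(z)=\oint_{C_k(z)}|\nabla\mathcal H|\,\ud l,\qquad T_k(z)=\oint_{C_k(z)}\frac{\ud l}{|\nabla\mathcal H|},\qquad \ud\nu=T_k(z)\,\ud z .
\]
On $I_k$ the operator $\bar L$ acts by $\bar Lf=(\alpha_kf')'/(2T_k)$, and Kirchhoff gluing conditions are imposed at the interior vertices. These conditions cancel the vertex terms in an integration by parts, so that $\bar S(t)=e^{t\bar L}$ is the self-adjoint semigroup on $L^2(\Gamma,\nu)$ associated with the form
\[
\mathcal E(f_1,f_2)=\frac12\sum_k\int_{I_k}\alpha_kf_1'f_2'\,\ud z .
\]

For $f:\Gamma\to\R$ let $f^\vee=f\circ\Pi$. For $\varphi:D\to\R$ let $\varphi^\wedge(z,k)$ be the mean of $\varphi$ over $C_k(z)$ under the probability measure $\ud l/(T_k(z)|\nabla\mathcal H|)$. Fix a bounded continuous weight $\gamma:\Gamma\to(0,\infty)$ with $\int_\Gamma\gamma\,\ud\nu<\infty$, and set $H_\gamma=L^2(D,\gamma^\vee\ud x)$ and $\bar H_\gamma=L^2(\Gamma,\gamma\,\ud\nu)$. The coarea formula and Jensen's inequality give
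\begin{equation}\label{eq:proj}
\|f^\vee\|_{H_\gamma}=\|f\|_{\bar H_\gamma},\qquad\|\varphi^\wedge\|_{\bar H_\gamma}\le\|\varphi\|_{H_\gamma},\qquad(f^\vee\varphi)^\wedge=f\varphi^\wedge .
\end{equation}

\subsection{SPDE on graph and multiscale SPDE}
The noise $\W=\sum_ie_i\beta_i$ is a cylindrical Wiener process on a separable Hilbert space $\U\subset L^\infty(D)$, whose orthonormal basis satisfies $\sup_x\sum_i|e_i(x)|^2<\infty$. Its projection is $\bar\W=\sum_ie_i^\wedge\beta_i$. As in \cite{CS25}, \emph{we assume throughout that $\mathfrak u\in H_\gamma$ and that $b,g:\R\to\R$ are globally Lipschitz.} Define
\[
B(h)=b\circ h,\qquad G(h)\varphi=g(h)\varphi,\qquad\bar G(f)\varphi=g(f)\varphi^\wedge=(G(f^\vee)\varphi)^\wedge .
\]
The weighted measures are finite, and $\|G(h)\|_{\HS}^2=\int_Dg(h)^2\sum_ie_i^2\,\gamma^\vee\ud x$, with the same formula for differences. Therefore $B$ is Lipschitz on $H_\gamma$ and on $\bar H_\gamma$, and the maps $G:H_\gamma\to\HS(\U,H_\gamma)$ and $\bar G:\bar H_\gamma\to\HS(\U,\bar H_\gamma)$ are Lipschitz. The noise term in \eqref{eq:graph} is $\sqrt\epsilon\,\bar G(\bar u^\epsilon)\,\ud\W$.

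Let $S_\delta$ be the $C_0$-semigroup on $H_\gamma$ generated by $L_\delta$, and write $\bar S(t)^\vee\varphi=(\bar S(t)\varphi^\wedge)^\vee$. The following are Assumptions 1--3 of \cite{CS25}.

\begin{assumption}\label{A1}
$\alpha_k|\gamma'|^2\le C_\gamma T_k\gamma^2$ on every edge, for a constant $C_\gamma$.
\end{assumption}
\begin{assumption}\label{A2}
$\sup_{\delta>0}\sup_{t\le T}\|S_\delta(t)\|_{\mathcal L(H_\gamma)}<\infty$.
\end{assumption}
\begin{assumption}\label{A3}
For $\varphi\in H_\gamma$ and $\tau_0\in(0,T)$, we have $S_\delta(t)\varphi\to\bar S(t)^\vee\varphi$ in $H_\gamma$ as $\delta\to0$, uniformly in $t\in[\tau_0,T]$.
\end{assumption}

\begin{lemma}\label{lem:semigroup}
Under Assumption~\ref{A1}, or under Assumptions~\ref{A2} and~\ref{A3}, $\bar S$ extends to a $C_0$-semigroup on $\bar H_\gamma$.
\end{lemma}

The proof is in Appendix~\ref{App}. By the standard theory for Lipschitz coefficients \cite[Chapter 7]{DZ14}, \eqref{eq:multi} and \eqref{eq:graph} then have unique mild solutions with continuous paths.

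\section{Main results}\label{S:MR}

Random elements $X^\epsilon$ of a Polish space satisfy the LDP with speed $p(\epsilon)\to\infty$ and good rate function $I$ if the sets $\{I\le a\}$, $a<\infty$, are compact and
\[
\liminf_{\epsilon\to0}\frac{\ln\PP\{X^\epsilon\in O\}}{p(\epsilon)}\ge-\inf_OI,\qquad
\limsup_{\epsilon\to0}\frac{\ln\PP\{X^\epsilon\in F\}}{p(\epsilon)}\le-\inf_FI
\]
for all open $O$ and closed $F$. Let $\V=L^2(0,T;\U)$, and let $\inf\emptyset=\infty$. For $\phi\in\V$, denote by $\bar Z^\phi$ the mild solution of
\[
\partial_t\bar Z^\phi=\bar L\bar Z^\phi+B(\bar Z^\phi)+\bar G(\bar Z^\phi)\phi,\qquad\bar Z^\phi(0)=\mathfrak u^\wedge .
\]

\begin{theorem}\label{thm:LDP-graph}
Under Assumption~\ref{A1}, $(\bar u^\epsilon)^\vee$ satisfies the LDP on $\C([0,T];H_\gamma)$ with speed $\epsilon^{-1}$ and good rate function
\[
J_0(x)=\inf\big\{\tfrac12\|\phi\|_\V^2:\ x=(\bar Z^\phi)^\vee\big\}.
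\]
\end{theorem}

\begin{theorem}\label{thm:LDP}
Let Assumptions~\ref{A2} and~\ref{A3} hold, let $0<\psi(\epsilon)\to0$, and let $\tau_0\in(0,T)$. Then $u^\epsilon_{\psi(\epsilon)}$ satisfies the LDP on $\C([\tau_0,T];H_\gamma)$ with speed $\epsilon^{-1}$ and good rate function
\[
J_{\tau_0}(x)=\inf\big\{\tfrac12\|\phi\|_\V^2:\ x=(\bar Z^\phi)^\vee\text{ on }[\tau_0,T]\big\}.
\]
\end{theorem}

For moderate deviations, fix a scale $\lambda(\epsilon)>0$ with
\begin{equation}\label{eq:scale}
\lambda(\epsilon)\to\infty,\qquad\kappa(\epsilon):=\sqrt\epsilon\,\lambda(\epsilon)\to0 .
\end{equation}
Let $\bar u^0$ solve \eqref{eq:graph} with $\epsilon=0$, and put $\bar X^\epsilon=(\bar u^\epsilon-\bar u^0)/\kappa(\epsilon)$. When $b$ is differentiable, let $\bar R^\phi$ be the mild solution of
\[
\partial_t\bar R^\phi=\bar L\bar R^\phi+b'(\bar u^0)\bar R^\phi+\bar G(\bar u^0)\phi,\qquad\bar R^\phi(0)=0 .
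\]

\begin{theorem}\label{thm:MDP}
Let Assumption~\ref{A1} and \eqref{eq:scale} hold, and let $b$ be differentiable. Then $(\bar X^\epsilon)^\vee$ satisfies the LDP on $\C([0,T];H_\gamma)$ with speed $\lambda^2(\epsilon)$ and good rate function
\[
J(x)=\inf\big\{\tfrac12\|\phi\|_\V^2:\ x=(\bar R^\phi)^\vee\big\}.
\]
\end{theorem}

These are the conclusions of \cite[Theorems 3.3--3.5]{CS25}, under fewer hypotheses. All three theorems there also require a second weight $\gamma_1$ with a compactness property (Assumption 4 of that paper) and $\mathfrak u\in H_{\gamma_1}$. The MDP there requires in addition that $b'$ be $\alpha_0$-H\"older continuous and that $\mathfrak u\in L^{2\alpha_0+2}(\gamma^\vee\ud x)$.

\section{Narrow domain and fast advection}\label{S:Ex}

In the narrow domain model \cite{CF17}, $D$ is bounded, $\mathcal H(x)=x_1$ and $L_\delta=\frac12\partial_{x_1}^2+\frac1{2\delta^2}\partial_{x_2}^2$ with reflecting boundary conditions. The weight $\gamma\equiv1$ trivially satisfies Assumption~\ref{A1}. Assumptions~\ref{A2} and~\ref{A3} are proved in \cite[section 5]{CF17} for the domains considered there, so all three theorems apply.

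In the fast advection model \cite{CF19}, $D=\R^2$ and $L_\delta=\frac12\Delta+\delta^{-1}\nabla^\perp\mathcal H\cdot\nabla$. Here $\mathcal H\ge0$ has bounded second derivatives and $\mathcal H(x)\ge c|x|^2$ for large $|x|$. Hence $\alpha_k/T_k=(|\nabla\mathcal H|^2)^\wedge\le C(1+z)$. It follows that, for example, $\gamma=(1+z)^{-\beta}$ with $\beta>1$ is integrable and satisfies Assumption~\ref{A1}. Theorems~\ref{thm:LDP-graph} and~\ref{thm:MDP} therefore hold for every $\mathfrak u\in H_\gamma$, with no study of the behavior of $\alpha_k$ and $T_k$ at the vertices. Theorem~\ref{thm:LDP} holds whenever Assumptions~\ref{A2} and~\ref{A3} do; see \cite[Remark 5.3]{CS25} for sufficient conditions.

\section{Proof of main results}\label{S:Pf}

Let $H$ be a separable Hilbert space with norm $|\cdot|$. We write $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$, $\|\cdot\|_p$ for the $L^p(\Omega)$ norm of a random vector or Hilbert--Schmidt operator, and $(S*f)(t)=\int_0^tS(t-s)f(s)\,\ud s$. The three theorems will follow from one statement about the equation
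\begin{equation}\label{eq:X}
X^\epsilon(t)=\int_0^tS_\epsilon(t-s)B_\epsilon(s,X^\epsilon(s))\,\ud s+\frac1{\sqrt p}\int_0^tS_\epsilon(t-s)G_\epsilon(s,X^\epsilon(s))\,\ud\W(s),
\end{equation}
where $p=p(\epsilon)\to\infty$. We take $\epsilon$ so small that $p\ge4$.

\begin{hypothesis}\label{hyp}
(i) There is $K$ such that the following holds for all small $\epsilon>0$ and all $t\le T$. The family $S_\epsilon$ is a $C_0$-semigroup on $H$ with $\|S_\epsilon(t)\|\le K$. The Borel maps $B_\epsilon:[0,T]\times H\to H$ and $G_\epsilon:[0,T]\times H\to\HS(\U,H)$ are $K$-Lipschitz in the second variable and have norm at most $K$ at $(t,0)$.

(ii) For $t\in(0,T]$ and $h\in H$, the quantities $S_\epsilon(t)h$, $B_\epsilon(t,h)$ and $G_\epsilon(t,h)$ converge in norm as $\epsilon\to0$. Their limits are denoted by $S_0(t)h$, $B_0(t,h)$ and $G_0(t,h)$.
\end{hypothesis}

The limits inherit the bounds in (i). For $\phi\in\V$, the skeleton $Z^\phi$ is defined by
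\begin{equation}\label{eq:Z}
Z^\phi=S_0*\big[B_0(\cdot,Z^\phi)+G_0(\cdot,Z^\phi)\phi\big].
\end{equation}
The right-hand side maps $\C([0,T];H)$ into itself by Lemma~\ref{lem:conv} below. The bracket is Lipschitz in $Z^\phi(s)$ with the integrable constant $K(1+\|\phi(s)\|_{\U})$. So Picard iteration gives a unique continuous solution.

\begin{proposition}\label{prop:general}
Under Hypothesis~\ref{hyp}, the continuous solution $X^\epsilon$ of \eqref{eq:X} satisfies the LDP on $\C([0,T];H)$ with speed $p$ and good rate function $I(x)=\inf\{\frac12\|\phi\|_\V^2:x=Z^\phi\}$.
\end{proposition}

\subsection{Convolution estimates}

\begin{lemma}\label{lem:conv}
If $f_\epsilon\to f_0$ in $L^1(0,T;H)$, then $\|S_\epsilon*f_\epsilon-S_0*f_0\|_\infty\to0$. In particular, $S_0*f_0$ is continuous.
\end{lemma}
\begin{proof}
We have $\|S_\epsilon*f\|_\infty\le K\|f\|_{L^1}$ for all $\epsilon\ge0$. By linearity and density it suffices to treat $f_\epsilon=f_0=\one_Eh$, with $E\subset[0,T]$ and $h\in H$. Then the difference is at most $\int_0^T|S_\epsilon(r)h-S_0(r)h|\,\ud r$, which tends to $0$ by dominated convergence.
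\end{proof}

The next lemma contains all the stochastic calculus we need. Its constants do not depend on $p$, because the factor $p^{-1/2}$ offsets the growth of the moments.

\begin{lemma}\label{lem:moment}
Let $p\ge4$, and let $\Phi$ be a predictable $\HS(\U,H)$-valued process. Then
\begin{equation}\label{eq:zakai}
\Big\|\frac1{\sqrt p}\int_0^t\Phi\,\ud\W\Big\|_p^2\le\int_0^t\|\Phi(s)\|_p^2\,\ud s
\end{equation}
whenever the right-hand side is finite. Suppose now that $\Phi$ is bounded. For $\phi\in\V$ and $\epsilon>0$, put $\ud M=p^{-1/2}\ud\W-\phi\,\ud s$ and
\[
N(t)=\int_0^tS_\epsilon(t-s)\Phi(s)\,\ud M(s),\qquad y(r)=\int_0^r(r-s)^{-1/3}S_\epsilon(r-s)\Phi(s)\,\ud M(s).
\]
Then $N$ has a continuous version, and for every event $E$ and every $t\le T$,
\begin{align}
\Big\|\one_E\sup_{r\le t}|N(r)|\Big\|_p^4&\le C\int_0^t\|\one_E\,y(r)\|_p^4\,\ud r,\label{eq:fact}\\
\Big\|\sup_{r\le t}|N(r)|\Big\|_p^4&\le C\int_0^t\|\Phi(s)\|_p^4\,\ud s\qquad\text{if }\phi=0,\label{eq:max}
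\end{align}
where $C$ depends only on $K$ and $T$.
\end{lemma}
\begin{proof}
Let $\Theta(t)=\int_0^t\Phi\,\ud\W$. By stopping and Fatou's lemma we may assume that $\Theta$ is bounded. For any $a_0>0$, It\^o's formula and H\"older's inequality give
\[
\|\Theta(t)\|_p^p\le a(t):=a_0+\frac{p(p-1)}2\int_0^t\|\Theta(s)\|_p^{p-2}\|\Phi(s)\|_p^2\,\ud s .
\]
Hence $(a^{2/p})'\le(p-1)\|\Phi\|_p^2$. Integrating and letting $a_0\to0$ proves \eqref{eq:zakai}.

By \eqref{eq:zakai}, and by the Cauchy--Schwarz inequality for the part containing $\phi$, the function $\|y(r)\|_p$ is bounded. So $y\in L^4(0,T;H)$ almost surely. The integral $\int_s^t(t-r)^{-2/3}(r-s)^{-1/3}\ud r$ equals $2\pi/\sqrt3$. The stochastic and ordinary Fubini theorems therefore give the factorization formula
\[
N(t)=\frac{\sqrt3}{2\pi}\int_0^t(t-r)^{-2/3}S_\epsilon(t-r)y(r)\,\ud r,
\]
whose right-hand side is continuous in $t$ for $y\in L^4(0,T;H)$ \cite[section 5.3]{DZ14}. As $r^{-2/3}\in L^{4/3}(0,T)$, H\"older's inequality yields $\sup_{r\le t}|N(r)|^4\le C\int_0^t|y(r)|^4\ud r$. Multiplying by $\one_E$ and taking norms in $L^{p/4}(\Omega)$ gives \eqref{eq:fact}. If $\phi=0$, then \eqref{eq:zakai} gives $\|y(r)\|_p^2\le K^2\int_0^r(r-s)^{-2/3}\|\Phi(s)\|_p^2\,\ud s$. Now \eqref{eq:max} follows from \eqref{eq:fact} and Young's convolution inequality in $L^2(0,t)$.
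\end{proof}

\subsection{Freezing the coefficients}
Fix an orthonormal basis $(h_j)$ of $\V$, and put
\[
\phi_j=\langle\phi,h_j\rangle_\V,\qquad w^\epsilon_j=\frac1{\sqrt p}\int_0^T\langle h_j(s),\ud\W(s)\rangle_{\U}.
\]
The $w_j^\epsilon$ are independent centered Gaussian variables of variance $1/p$. An \emph{open cylinder} is a set $V=\{\phi\in\V:(\phi_1,\dots,\phi_n)\in O\}$, with $O\subset\R^n$ open. We write $\{w^\epsilon\in V\}$ for the event $\{(w_1^\epsilon,\dots,w_n^\epsilon)\in O\}$. Open cylinders are weakly open, and they are stable under finite unions and intersections.

Each deterministic $\Psi\in L^2(0,T;\HS(\U,H))$ defines an operator $A\phi=\int_0^T\Psi(s)\phi(s)\,\ud s$. The map $\Psi\mapsto A$ is an isometry onto $\HS(\V,H)$, and
\begin{equation}\label{eq:series}
\frac1{\sqrt p}\int_0^T\Psi\,\ud\W=\sum_jw_j^\epsilon Ah_j\ \text{ in }L^2(\Omega;H),\qquad\Big\|\sum_jw_j^\epsilon Ah_j\Big\|_p\le\|A\|_{\HS}.
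\end{equation}
The isometry and the identity are immediate on the span of the functions $\Psi(s)=\langle h_j(s),\cdot\rangle_{\U}\,h$, $h\in H$, which is dense. The inequality is \eqref{eq:zakai}.

\begin{proposition}\label{prop:key}
For all $\phi\in\V$ and $\eta,R>0$, there is an open cylinder $V\ni\phi$ such that
\[
\PP\big\{w^\epsilon\in V,\ \|X^\epsilon-Z^\phi\|_\infty\ge\eta\big\}\le e^{-Rp}\qquad\text{for all small }\epsilon .
\]
\end{proposition}
\begin{proof}
Write $Z=Z^\phi$ and $Y=X^\epsilon-Z$. Constants $C$ depend only on $K$, $T$ and $\phi$. Let $\Delta B=B_\epsilon(\cdot,X^\epsilon)-B_\epsilon(\cdot,Z)$, and define $\Delta G$ in the same way. Put $f_\epsilon=B_\epsilon(\cdot,Z)+G_\epsilon(\cdot,Z)\phi$ for $\epsilon\ge0$, so that $Z=S_0*f_0$. With $\ud M=p^{-1/2}\ud\W-\phi\,\ud s$, equation \eqref{eq:X} becomes
\begin{align}
Y(t)&=\xi(t)+(S_\epsilon*\Delta B)(t)+\frac1{\sqrt p}\int_0^tS_\epsilon(t-s)\Delta G(s)\,\ud\W(s),\label{eq:Y}\\
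\xi(t)&:=(S_\epsilon*f_\epsilon-S_0*f_0)(t)+\int_0^tS_\epsilon(t-s)G_\epsilon(s,Z(s))\,\ud M(s).\label{eq:xi}
\end{align}
Note that the integrand in \eqref{eq:xi} is deterministic.

\emph{Step 1. If $\xi$ is small, then so is $Y$.}
Let $\theta>0$. Let $\tau$ be the first time at which $|\xi|\ge\theta$ or $|Y|\ge\eta$, with $\tau=T$ if there is none. Set
\[
q(t)=\Big\|\sup_{s\le t\wedge\tau}|Y(s)|\Big\|_p\le\eta .
\]
For $t\le\tau$, we may multiply $\Delta B(s)$ and $\Delta G(s)$ in \eqref{eq:Y} by $\one_{\{s\le\tau\}}$. This holds almost surely for each $t$ by the locality of the It\^o integral, and then for all $t\le\tau$ by continuity. The stopped integrands are bounded, and their $L^p(\Omega)$ norms are at most $Kq(s)$. So \eqref{eq:max} and H\"older's inequality give
\[
q(t)^4\le C\theta^4+C\int_0^tq(s)^4\,\ud s ,
\]
and $q(T)\le C\theta$ by Gronwall's inequality. If $\|\xi\|_\infty<\theta$ and $\|Y\|_\infty\ge\eta$, then $|Y(\tau)|=\eta$. Markov's inequality thus yields
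\begin{equation}\label{eq:step1}
\PP\{\|\xi\|_\infty<\theta,\ \|Y\|_\infty\ge\eta\}\le(C\theta/\eta)^p .
\end{equation}

\emph{Step 2. If $w^\epsilon$ is near $\phi$, then $\xi$ is small.}
By dominated convergence, $f_\epsilon\to f_0$ in $L^1(0,T;H)$. So the first term of \eqref{eq:xi} tends to $0$ uniformly, by Lemma~\ref{lem:conv}. The second term is the process $N$ of Lemma~\ref{lem:moment} with $\Phi=G_\epsilon(\cdot,Z)$. By \eqref{eq:series}, the corresponding process $y$ is
\[
y(r)=\sum_j(w_j^\epsilon-\phi_j)A_\epsilon(r)h_j,\qquad A_\epsilon(r)\chi:=\int_0^r(r-s)^{-1/3}S_\epsilon(r-s)G_\epsilon(s,Z(s))\chi(s)\,\ud s .
\]
Define $A_0(r)$ by the same formula. Since $(r-s)^{-2/3}$ is integrable, $\|A_\epsilon(r)\|_{\HS}\le C$. Uniformly bounded operators that converge strongly also converge in Hilbert--Schmidt norm when composed with a fixed Hilbert--Schmidt operator. Hence $S_\epsilon(r-s)G_\epsilon(s,Z(s))$ converges in $\HS$ for $0<s<r$, and dominated convergence gives $A_\epsilon(r)\to A_0(r)$ in $\HS(\V,H)$.

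For $n\ge1$ and $\rho>0$, let $V=\{\chi\in\V:\sum_{j\le n}|\chi_j-\phi_j|^2<\rho^2\}$ and $E=\{w^\epsilon\in V\}$. Let $Q_n$ be the orthogonal projection onto $\{h_1,\dots,h_n\}^\perp$. On $E$, the sum of the first $n$ terms of $y(r)$ has norm at most $C\rho$. Applying \eqref{eq:series} to $A_\epsilon(r)Q_n$ to bound the remaining terms, we get
\[
\|\one_E\,y(r)\|_p\le C\rho+(1+\|\phi\|_\V)\,\|A_\epsilon(r)Q_n\|_{\HS}.
\]
By \eqref{eq:fact} and dominated convergence,
\begin{equation}\label{eq:step2}
\limsup_{\epsilon\to0}\big\|\one_E\|\xi\|_\infty\big\|_p\le C\rho+C\Big(\int_0^T\|A_0(r)Q_n\|_{\HS}^4\,\ud r\Big)^{1/4}.
\end{equation}
The last integral tends to $0$ as $n\to\infty$, again by dominated convergence.

\emph{Step 3. Choice of constants.}
Choose $\theta$ so that $C\theta/\eta\le e^{-R-1}$ in \eqref{eq:step1}. Then choose $\rho$ and $n$ so that the right-hand side of \eqref{eq:step2} is less than $\theta e^{-R-1}$. By Markov's inequality, $\PP(E\cap\{\|\xi\|_\infty\ge\theta\})\le e^{-(R+1)p}$ for small $\epsilon$. Adding \eqref{eq:step1} bounds the required probability by $2e^{-(R+1)p}\le e^{-Rp}$.
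\end{proof}

\subsection{Proof of Proposition~\ref{prop:general}}
For $a>0$, the ball $\mathbb B_a=\{\phi\in\V:\frac12\|\phi\|_\V^2\le a\}$ is weakly compact. The vector $(w_1^\epsilon,\dots,w_n^\epsilon)$ has density $(p/2\pi)^{n/2}e^{-p|x|^2/2}$. Hence, for every open cylinder $V$,
\begin{align}
\liminf_{\epsilon\to0}p^{-1}\ln\PP\{w^\epsilon\in V\}&\ge-\tfrac12\|\phi\|_\V^2&&\text{if }\phi\in V,\label{eq:G1}\\
\limsup_{\epsilon\to0}p^{-1}\ln\PP\{w^\epsilon\notin V\}&\le-a&&\text{if }\mathbb B_a\subset V.\label{eq:G2}
\end{align}
Write $V(\phi,\eta,R)$ for the cylinder given by Proposition~\ref{prop:key}.

\emph{Lower bound.} Let $O$ be open and $Z^\phi\in O$. Choose $\eta$ so that $O$ contains the $\eta$-ball around $Z^\phi$, and choose $R>\frac12\|\phi\|_\V^2$. For small $\epsilon$,
\[
\PP\{X^\epsilon\in O\}\ge\PP\{w^\epsilon\in V(\phi,\eta,R)\}-e^{-Rp}.
\]
By \eqref{eq:G1}, $\liminf p^{-1}\ln\PP\{X^\epsilon\in O\}\ge-\frac12\|\phi\|_\V^2$. Now optimize over $\phi$.

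\emph{Upper bound.} Let $F$ be closed and $0<a<\inf_FI$; if $\inf_FI=0$ there is nothing to prove. For $\phi\in\mathbb B_a$ we have $Z^\phi\notin F$, so $F$ misses a ball of some radius $\eta_\phi>0$ around $Z^\phi$. Finitely many of the cylinders $V(\phi,\eta_\phi,a)$, say $\ell$ of them, cover $\mathbb B_a$. If $V$ is their union, then for small $\epsilon$,
\[
\PP\{X^\epsilon\in F\}\le\ell e^{-ap}+\PP\{w^\epsilon\notin V\}.
\]
By \eqref{eq:G2}, $\limsup p^{-1}\ln\PP\{X^\epsilon\in F\}\le-a$. Now let $a\uparrow\inf_FI$.

\emph{Compact level sets.} Let $\phi\in\mathbb B_a$, $\eta>0$ and $V=V(\phi,\eta,a+1)$. Take any $\chi\in V\cap\mathbb B_a$, and let $V'=V(\chi,\eta,a+1)$. Since $\chi\in V\cap V'$, \eqref{eq:G1} gives $\PP\{w^\epsilon\in V\cap V'\}>2e^{-(a+1)p}$ for small $\epsilon$. So with positive probability $X^\epsilon$ is within $\eta$ of both $Z^\phi$ and $Z^\chi$, and therefore $\|Z^\phi-Z^\chi\|_\infty<2\eta$. Thus $\phi\mapsto Z^\phi$ is continuous on $\mathbb B_a$ for the weak topology, and the image of $\mathbb B_a$ is compact. Finally, for $c\ge0$, the set $\{I\le c\}$ is the intersection of these images over $a>c$, so it is compact.\hfill$\square$

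\medskip
To deduce the theorems we use two standard facts \cite[Theorems 4.2.1 and 4.2.13]{DZ10}. First, a continuous map $\Lambda$ carries an LDP with good rate function $I$ to an LDP with good rate function $x\mapsto\inf_{\Lambda^{-1}(x)}I$. Second, such an LDP is unchanged by adding deterministic terms that tend to $0$.

\subsection{Proof of Theorem~\ref{thm:LDP-graph}}
Take $H=\bar H_\gamma$, $p=\epsilon^{-1}$, $S_\epsilon=\bar S$ and $v(t)=\bar S(t)\mathfrak u^\wedge$. Then $X^\epsilon=\bar u^\epsilon-v$ solves \eqref{eq:X} with
\[
B_\epsilon(t,h)=B(v(t)+h),\qquad G_\epsilon(t,h)=\bar G(v(t)+h).
\]
These data do not depend on $\epsilon$, Hypothesis~\ref{hyp} holds by Lemma~\ref{lem:semigroup}, and $Z^\phi=\bar Z^\phi-v$. Apply Proposition~\ref{prop:general} and the continuous map $x\mapsto(x+v)^\vee$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:LDP}}
Take $H=H_\gamma$ and $p=\epsilon^{-1}$. Let the semigroup in \eqref{eq:X} be the one generated by $L_{\psi(\epsilon)}$, and put $v_\epsilon(t)=e^{tL_{\psi(\epsilon)}}\mathfrak u$. Then $X^\epsilon=u^\epsilon_{\psi(\epsilon)}-v_\epsilon$ solves \eqref{eq:X} with
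\[
B_\epsilon(t,h)=B(v_\epsilon(t)+h),\qquad G_\epsilon(t,h)=G(v_\epsilon(t)+h).
\]
Assumption~\ref{A2} gives Hypothesis~\ref{hyp}(i). Assumption~\ref{A3} gives Hypothesis~\ref{hyp}(ii), with $S_0(t)=\bar S(t)^\vee$ and with $v_\epsilon(t)$ replaced by $v_0(t)=\bar S(t)^\vee\mathfrak u$. By \eqref{eq:proj}, $(\bar Z^\phi)^\vee-v_0$ solves \eqref{eq:Z}, so it equals $Z^\phi$.

Proposition~\ref{prop:general} and the continuous map $x\mapsto(x+v_0)|_{[\tau_0,T]}$ show that $X^\epsilon+v_0$ satisfies the LDP on $\C([\tau_0,T];H_\gamma)$ with good rate function $J_{\tau_0}$. This process differs from $u^\epsilon_{\psi(\epsilon)}$ by the deterministic function $v_\epsilon-v_0$, which tends to $0$ uniformly on $[\tau_0,T]$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:MDP}}
Take $H=\bar H_\gamma$, $p=\lambda^2(\epsilon)$, $S_\epsilon=\bar S$ and $\kappa=\kappa(\epsilon)$. Then $\bar X^\epsilon$ solves \eqref{eq:X} with
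\[
B_\epsilon(t,h)=\frac{B(\bar u^0(t)+\kappa h)-B(\bar u^0(t))}{\kappa},\qquad G_\epsilon(t,h)=\bar G(\bar u^0(t)+\kappa h).
\]
Hypothesis~\ref{hyp}(i) holds as soon as $\kappa\le1$, and $G_\epsilon(t,h)\to\bar G(\bar u^0(t))$. The function $B_\epsilon(t,h)$ converges to $b'(\bar u^0(t))h$ pointwise on $\Gamma$ and is dominated by $\mathrm{Lip}(b)|h|$, so it converges in $\bar H_\gamma$. Thus Hypothesis~\ref{hyp}(ii) holds and $Z^\phi=\bar R^\phi$. Apply Proposition~\ref{prop:general} and the continuous map $x\mapsto x^\vee$.\hfill$\square$

\appendix
\section{Proof of Lemma~\ref{lem:semigroup}}\label{App}

Since $\gamma$ is positive and bounded, $L^2(\Gamma,\nu)$ embeds continuously and densely in $\bar H_\gamma$. As $\bar S$ is strongly continuous on $L^2(\Gamma,\nu)$, it suffices to bound $\bar S(t)$ in the norm of $\bar H_\gamma$, uniformly for $t\le T$.

Under Assumptions~\ref{A2} and~\ref{A3}, \eqref{eq:proj} gives, for $t\in(0,T]$,
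\[
\|\bar S(t)f\|_{\bar H_\gamma}=\lim_{\delta\to0}\|S_\delta(t)f^\vee\|_{H_\gamma}\le C\|f\|_{\bar H_\gamma}.
\]

Under Assumption~\ref{A1}, we use the usual weighted energy estimate, as in \cite[Appendix A.1]{CS25}. The function $\gamma$ is bounded and continuous, and $\alpha_k|\gamma'|^2/T_k$ is bounded. So multiplication by $\gamma$ preserves the domain of $\mathcal E$. For $f_0\in L^2(\Gamma,\nu)$, $f=\bar S(t)f_0$ and $t>0$,
\begin{align*}
\frac{\ud}{\ud t}\|f\|_{\bar H_\gamma}^2=-2\mathcal E(f,\gamma f)&=-\sum_k\int_{I_k}\alpha_k\big(\gamma|f'|^2+\gamma'ff'\big)\,\ud z\\
&\le\frac14\sum_k\int_{I_k}\frac{\alpha_k|\gamma'|^2}{\gamma}f^2\,\ud z\le\frac{C_\gamma}4\|f\|_{\bar H_\gamma}^2 .
\end{align*}
Hence $\|\bar S(t)\|_{\mathcal L(\bar H_\gamma)}\le e^{C_\gamma t/8}$.\hfill$\square$

\end{document}
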